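\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\bf #1.}]}{\hfill\qedsymbol\endtrivlist}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\coef}{[s_1^2\cdots s_n^2]}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{The complexity of Hankel hyperpfaffians,\\ Selberg averages and Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

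\begin{document}
\maketitle

\begin{abstract}
We write the $d\times d$ permanent as a Hankel hyperpfaffian of any prescribed even order $l\ge4$ and of size $O(d^4)$, with moments that are affine functions of the matrix entries. Hankel hyperpfaffians are therefore VNP-complete. The same holds for Hankel hyperdeterminants of order at least six, and the $q$-Hankel hyperpfaffians of order $l\ge4$ are VNP-hard. We then treat the Jacobi $\beta$-ensemble for every rational $\beta>0$. Averages of products of characteristic polynomials are computable in polynomial time for $\beta=1,2,4$, and we prove that they are $\#$P-hard for all other values. We also classify the Jack polynomials. Those of rectangular shape are as hard as the permanent unless $\alpha\in\{1/2,1,2\}$, and those of general shape are as hard as the permanent unless $\alpha=1$. In particular, evaluating zonal polynomials is $\#$P-hard.
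\end{abstract}

\tableofcontents

\section{Introduction}

The $\beta$-ensembles with $\beta=1,2,4$ are exactly solvable because, whatever the weight, their partition functions are determinants or Pfaffians. For larger even $\beta$ there are formulas of the same appearance, involving Hankel hyperdeterminants \cite{LT2} or, when $\beta$ is a square, Hankel hyperpfaffians \cite{LT1,Sin,IZ}. It is natural to ask whether these formulas, or any others, make further values of $\beta$ solvable in the same sense. In this paper we show that they do not, unless the permanent can be computed efficiently.

Let $\mu=(\mu_k)_{k\ge0}$ be a sequence, let $\LL$ be the linear functional with $\LL(x^k)=\mu_k$, and put $\Delta(x)=\prod_{i<j}(x_j-x_i)$. For a positive even integer $\beta$ define
\begin{equation}\label{eq:H}
 \HH^{(\beta)}_n[\mu]=\frac1{n!}\,\LL^{\otimes n}\bigl(\Delta(x_1,\dots,x_n)^\beta\bigr).
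\end{equation}
This is the Hankel hyperdeterminant $\det^{[\beta]}(\mu_{i_1+\dots+i_\beta})_{0\le i_1,\dots,i_\beta<n}$ of Luque and Thibon \cite{LT2}. For even $l$, the integral formula of Ishikawa and Zeng \cite[Sections~3 and~7]{IZ} reads
\begin{equation}\label{eq:IZ}
 \HH^{(l^2)}_n[\mu]=\Pf^{[l,1]}\left(\frac{\Delta(i_1,\dots,i_l)}{0!\,1!\cdots(l-1)!}\,
 \mu_{i_1+\dots+i_l-\binom l2}\right)_{0\le i_1<\dots<i_l<ln}.
\end{equation}
Here $\Pf^{[l,1]}(B)=\frac1{n!}\sum\sgn(I_1,\dots,I_n)B(I_1)\cdots B(I_n)$, summed over the ordered partitions of the index set into blocks of size $l$. Ishikawa and Zeng evaluate \eqref{eq:IZ} for several special sequences by means of the Selberg integral. They also express polynomial insertions and gap probabilities in Jacobi ensembles through \eqref{eq:IZ}, while noting that no efficient algorithm for large $n$ is claimed.

Generic hyperdeterminants and hyperpfaffians of order at least four are known to be hard to compute \cite{Bar,Gur,IW}. This does not decide the Hankel case, which has only $O(n)$ variables. Indeed, the Hankel hyperdeterminant of order four is an ordinary Pfaffian, by \eqref{eq:IZ} with $l=2$. Our first result shows that the Hankel structure gives no such help in any higher order.

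\begin{theorem}\label{th:hankel}
Let $\beta\ge6$ be even, let $X=(X_{ij})$ be a $d\times d$ matrix of indeterminates, and put $n=32d^4+2d^2$. There are real affine functions $\mu_k(X)$ of the entries of $X$ such that
\[
 \HH^{(\beta)}_n[\mu(X)]=\per X .
\]
Moreover, evaluating $\HH^{(\beta)}_n$ at rational moments is $\#$P-hard. In particular, both statements hold for the Hankel hyperpfaffians \eqref{eq:IZ} of every even order $l\ge4$.
\end{theorem}

The permanent is VNP-complete \cite{Va1}, and generic hyperdeterminants and hyperpfaffians belong to VNP \cite{Gur,IW}. So $\HH^{(\beta)}_n$ is VNP-complete under affine substitutions. For example, every hyperpfaffian of fixed order is a Hankel hyperpfaffian of order four and of polynomially larger size.

Call a family of polynomials \emph{easy} if it can be computed with polynomially many arithmetic operations. Call it \emph{hard} if the permanent can be so computed once evaluations of the family are allowed as operations. Precise definitions are given in Subsection~\ref{sub:red}. Valiant's conjecture $\mathrm{VP}\ne\mathrm{VNP}$ says that no hard family is easy. Under this conjecture a hard family is not a determinant or Pfaffian of polynomial size with easily computed entries.

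Our main result concerns all $\beta>0$. Fix positive integers $a,b$, and let $\EE$ denote expectation in the Jacobi ensemble, whose density on $[0,1]^n$ is proportional to
\begin{equation}\label{eq:jacobi}
 |\Delta(x)|^\beta\prod_{i=1}^nx_i^{a-1}(1-x_i)^{b-1}.
\end{equation}
For a polynomial $p$, the Selberg average $\EE\prod_ip(x_i)$ is, up to a constant, the mean of a product of $\deg p$ characteristic polynomials. It is a rational number when $\beta$ and the coefficients of $p$ are rational.

\begin{theorem}\label{th:three}
Let $\beta>0$. As polynomials in the coefficients of $p$, the averages $\EE\prod_{i=1}^np(x_i)$ are easy if $\beta\in\{1,2,4\}$ and hard otherwise. For rational $\beta$, their exact evaluation takes polynomial time in the first case and is $\#$P-hard in the second.
\end{theorem}

The proof passes through the monic Jack polynomials $P^{(\alpha)}_\lambda$, for which we also obtain a classification.

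\begin{theorem}\label{th:jack}
Let $\alpha>0$.
\begin{enumerate}
\item[(i)] The polynomials $P^{(\alpha)}_\lambda$ of rectangular shape are easy if $\alpha\in\{1/2,1,2\}$ and hard otherwise.
\item[(ii)] For $\alpha\in\{1/2,2\}$, the polynomials $P^{(\alpha)}_\lambda$ in which $\lambda$ has at most two distinct parts are hard.
\end{enumerate}
For rational $\alpha$, evaluation at rational points takes polynomial time in the easy cases and is $\#$P-hard in the hard cases.
\end{theorem}

Schur polynomials are easy by the Jacobi--Trudi formula. Theorem~\ref{th:jack} shows that every other family of Jack polynomials is hard, including the zonal polynomials ($\alpha=2$) of multivariate statistics.

The easy cases above rest on classical determinant and Pfaffian formulas \cite{Bru}, and our contribution is the hardness. Matsumoto \cite{Ma} expressed rectangular Jack functions as hyperdeterminants, and Demmel and Koev \cite{DK} gave algorithms for Schur and Jack polynomials. The closest hardness results that we know, apart from those on generic tensors, concern certain monomial symmetric polynomials \cite{CLS} and sums of products of principal minors of general matrices \cite{Gil,OM}. We know of none for Vandermonde powers, or for Jack polynomials with a fixed parameter $0<\alpha<\infty$.

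Our starting point is that any power of the Vandermonde product agrees, to second order in each variable and after normalization, with a single Cauchy determinant (Lemma~\ref{lem:cauchy}). This is an instance of the boson--fermion correspondence. By adding auxiliary points we then turn the Cauchy matrix into an arbitrary matrix (Lemma~\ref{lem:schur}). The auxiliary points form a Calogero--Moser matrix, and the idea of letting them collide comes from Wilson \cite{Wi}. What remains is a sum of products of two principal minors, as in \cite{Gil,OM}. For general $\beta$ we use a contour deformation of the type introduced by Dotsenko and Fateev \cite{DF}, an operator akin to the $Q$-operator of \cite{KMS}, and a device of Bl\"aser and Jindal \cite{BJ}.

The two lemmas on Cauchy matrices are proved in Section~\ref{sec:cauchy}, and Section~\ref{sec:per} extracts the permanent from them. Section~\ref{sec:hankel} deals with Hankel and $q$-Hankel hyperpfaffians, Section~\ref{sec:jack} with Jack polynomials, and Section~\ref{sec:ens} with Jacobi ensembles. Some remaining questions are collected in the last section.

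\section{Vandermonde powers and Cauchy determinants}\label{sec:cauchy}

In this section we fix the notion of reduction and prove the two algebraic lemmas on which the paper rests. We write $[n]=\{1,\dots,n\}$, and $A_T$ denotes the principal submatrix of $A$ indexed by $T$.

\subsection{Reductions}\label{sub:red}

Parameters such as $\beta,\alpha,a,b,q$ are fixed. Each of our families has a natural size. It is $d$ for the permanent, $n$ for \eqref{eq:H}, and $n+\deg p$ for Selberg averages. For Jack polynomials it is $|\lambda|$ plus the number of variables. Sizes are counted in unary.

A family $F$ \emph{reduces} to a family $G$ if the members of $F$ have arithmetic circuits of polynomial size, with real constants, in which a gate may also evaluate a member of $G$ of polynomial size. This is the $c$-reduction of \cite{Bu}. A family is \emph{easy} if it has such circuits without the extra gates. It is \emph{hard} if the permanent reduces to it.

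We often argue \emph{by interpolation}. Suppose that $F(t)$, multiplied by a known nonzero polynomial in $t$, is a polynomial in $t$ of polynomially bounded degree. Then polynomially many values determine $F$. Its other values, its Taylor coefficients and its limits are known linear combinations of these values.

All our circuits are built from a bounded number of nested interpolations, linear systems and operations on truncated power series. When the parameters are rational, they can therefore be constructed and run in polynomial time, over $\mathbb Q$ or a fixed quadratic field $\mathbb Q(\sqrt c)$. The value of a rational polynomial at $u+\sqrt c\,v$ is found by interpolation along the line $u+tv$. Since the permanent is $\#$P-hard \cite{Va2}, the same reductions prove the assertions about polynomial time and about $\#$P-hardness (under Turing reductions). From now on we speak only of easy and hard families.

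\subsection{An identity to second order}

Let $z_1,\dots,z_n$ be distinct numbers, which we call \emph{sites}, and let $s_1,\dots,s_n$ be formal variables. Put
\[
 \omega_{ij}=\frac{(z_i+s_i-z_j-s_j)(z_i-z_j)}{(z_i+s_i-z_j)(z_i-z_j-s_j)},\qquad
 \Omega=\prod_{i<j}\omega_{ij},\qquad
 \rho_i(s)=\prod_{j\ne i}\Bigl(1+\frac{s}{z_i-z_j}\Bigr).
\]
These are power series with constant term $1$, and
\begin{equation}\label{eq:split}
 \Delta(z+s)=\Delta(z)\,\Omega\,\prod_{i=1}^n\rho_i(s_i).
\end{equation}

\begin{lemma}\label{lem:cauchy}
Let $\sigma_1,\dots,\sigma_n$ be positive numbers, and put $\theta_i^\pm=(1\pm\sigma_i)/2$. Let $\CC$ be the matrix with zero diagonal and with
\[
 \CC_{ij}=\frac1{z_i+\theta_i^+s_i-z_j-\theta_j^-s_j}\qquad(i\ne j).
\]
Then, modulo $s_1^3,\dots,s_n^3$, we have
\begin{equation}\label{eq:cauchy}
 \prod_{i<j}\omega_{ij}^{\sigma_i\sigma_j}\equiv\sum_{T\subseteq[n]}\det\CC_T\prod_{i\in T}\sigma_is_i .
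\end{equation}
\end{lemma}

\begin{demo}{Proof}
Put $\xi_i=z_i+\theta_i^+s_i$ and $\eta_i=z_i+\theta_i^-s_i$, so that $\xi_i-\eta_i=\sigma_is_i$. By Cauchy's determinant, the right-hand side of \eqref{eq:cauchy} equals
\[
 \det\left(\frac{\xi_i-\eta_i}{\xi_i-\eta_j}\right)
 =\prod_{i<j}\frac{(\xi_i-\xi_j)(\eta_i-\eta_j)}{(\xi_i-\eta_j)(\eta_i-\xi_j)} .
\]
Fix $i<j$ and write $\log\bigl(1+\frac{s-t}{z_i-z_j}\bigr)=\sum\ell_{uv}s^ut^v$. The logarithm of the factor indexed by $(i,j)$ is
\[
 \sum_{u,v\ge1}\ell_{uv}\bigl((\theta_i^+)^u-(\theta_i^-)^u\bigr)\bigl((\theta_j^+)^v-(\theta_j^-)^v\bigr)s_i^us_j^v ,
\]
whereas $\log\omega_{ij}=\sum_{u,v\ge1}\ell_{uv}s_i^us_j^v$. The lemma follows because $(\theta_i^+)^u-(\theta_i^-)^u=\sigma_i$ for both $u=1$ and $u=2$.
\end{demo}

\subsection{Cauchy matrices with a prescribed Schur complement}

Fix $r\ge1$, and put $h=4r$ and $N=8r^2$. For $0<\eps<1/h$, let $z_1,\dots,z_N$ be the numbers
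\[
 -k-j\eps\qquad(1\le k\le 2r,\quad 0\le j<h).
\]
Let $C$ be the $N\times N$ matrix with $C_{ij}=1/(z_i-z_j)$ for $i\ne j$ and with diagonal entries $c_i$ to be chosen. When $C$ is invertible, put
\begin{equation}\label{eq:Sigma}
 \Sigma(x,y)=\sum_{i,j=1}^N\frac{(C^{-1})_{ij}}{(x-z_i)(y-z_j)} .
\end{equation}
The \emph{jet} of $\Sigma$ is the array of the $4r^2$ values taken by $\Sigma$, $\partial_x\Sigma$, $\partial_y\Sigma$ and $\partial_x\partial_y\Sigma$ on $[r]\times[r]$.

\begin{lemma}\label{lem:schur}
Let $J$ be any array of $4r^2$ real numbers.
\begin{enumerate}
\item[(i)] One can compute from $J$, by linear algebra, a polynomial $\psi$ of degree less than $N$ with the following property. If
\begin{equation}\label{eq:ci}
 c_i=\psi(z_i)+\sum_{j\ne i}\frac1{z_i-z_j},
\end{equation}
then, as $\eps\to0$, $\det C$ has a nonzero limit and the jet of $\Sigma$ tends to $J$.
\item[(ii)] For every sufficiently small $\eps>0$ there are real $c_i$ such that $C$ is invertible and the jet of $\Sigma$ equals $J$.
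\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
We first write $C$ in a basis which survives the collision of the sites. Let $\chi=\prod_i(x-z_i)$, and consider the operator
\[
 Df=f'+\psi f \bmod\chi
\]
on polynomials of degree less than $N$. For $\eps>0$, use as coordinates of $f$ the residues $f_i=f(z_i)/\chi'(z_i)$ of $f/\chi$. Differentiating $f=\sum_jf_j\,\chi/(x-z_j)$ gives
\[
 \frac{f'(z_i)}{\chi'(z_i)}=\sum_{j\ne i}\frac{f_i+f_j}{z_i-z_j}.
\]
Hence $C$, with the diagonal \eqref{eq:ci}, is the matrix of $D$, and
\begin{equation}\label{eq:SigmaD}
 \Sigma(x,y)=\frac1{\chi(x)}\,D^{-1}\Bigl(\frac{\chi'(x)}{y-x}\bmod\chi\Bigr).
\end{equation}
The operator $D$ depends polynomially on $\eps$ and $\psi$. So it suffices for (i) to choose $\psi$ such that, at $\eps=0$, the operator $D$ is invertible and \eqref{eq:SigmaD} has jet $J$.

Let $\eps=0$, so that $\chi=\prod_{k=1}^{2r}(x+k)^h$. We look for $\Sigma$ in the form
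\begin{equation}\label{eq:ansatz}
 \Sigma(x,y)=\sum_{k=1}^{2r}\frac{p_k(x)}{y+k},\qquad p_k(x)=\frac{Q_k(x)}{(x+k)^h},\quad\deg Q_k<h .
\end{equation}
By Hermite interpolation, a linear combination of the $2r$ functions $1/(y+k)$ can take any values and first derivatives on $[r]$, in exactly one way. Prescribing the jet of \eqref{eq:ansatz} therefore amounts to prescribing each $p_k$ and $p_k'$ on $[r]$. We add the conditions
\[
 Q_k(-k)=1,\qquad Q_k(-j)=0\quad(j\in[2r],\ j\ne k).
\]
These $4r=h$ interpolation conditions determine $Q_k$.

The polynomial $F_k=\chi p_k$ does not vanish at $-k$. By the Chinese remainder theorem we can thus define $\psi$ by requiring, for every $k$,
\begin{equation}\label{eq:psi}
 F_k'+\psi F_k\equiv\frac{h\chi}{x+k}\pmod{(x+k)^h}.
\end{equation}
For $j\ne k$, the polynomial $F_k$ vanishes to order at least $h+1$ at $-j$, so both sides of \eqref{eq:psi} are divisible by $(x+j)^h$. Hence $DF_k=h\chi/(x+k)$. On the other hand,
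\[
 \frac{\chi'(x)}{y-x}\equiv\sum_{k=1}^{2r}\frac1{y+k}\cdot\frac{h\chi}{x+k}\pmod\chi .
\]
So \eqref{eq:SigmaD} equals \eqref{eq:ansatz}, provided that $D$ is invertible.

Suppose that $Df=0$. Fix $k$, put $t=x+k$, and write $f=\phi F_k$, where $\phi$ is a power series in $t$ with constant term $\phi_k$. By \eqref{eq:psi} we have $\phi'+h\phi/(tp_k)=O(t^h)$. Since $1/(tp_k)=t^{h-1}+O(t^h)$, this gives $\phi=\phi_k(1-t^h)+O(t^{h+1})$, and so
\[
 f/\chi=\phi p_k=\phi_kp_k-\phi_k+O(t).
\]
Comparing principal parts shows that $f/\chi=\sum_j\phi_jp_j$. Comparing constant terms at $-k$ then gives $-\phi_k=\sum_{j\ne k}\phi_jp_j(-k)=0$. Thus $f=0$, which proves (i).

The polynomial $\psi$ depends polynomially on $J$. The resulting jet is a smooth function of $(\eps,J)$ for small $\eps$, and it equals $J$ identically when $\eps=0$. The implicit function theorem now gives (ii).
\end{demo}

\section{Permanents as Taylor coefficients}\label{sec:per}

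We now prove the master theorem, from which all our hardness results are derived. For distinct nonzero rational sites $z_1,\dots,z_n$ and polynomials $g_1,\dots,g_n$ of degree at most two, consider
\begin{equation}\label{eq:W}
 W(z;g)=\coef\ \prod_{i=1}^ng_i(s_i)\prod_{i<j}\omega_{ij}^{\beta_{ij}}
\end{equation}
as a polynomial in the coefficients of the $g_i$. We write $W_\beta$ when all the exponents equal $\beta$. We write $W^*_\tau$ when the sites are divided into two classes, with $\beta_{ij}=1$ within a class and $\beta_{ij}=\tau$ between the classes.

Note that $\Delta(z)^4W$ is a polynomial in $z$. Note also that any invertible power series in a single variable $s_i$ can be absorbed into $g_i$.

\begin{theorem}\label{th:master}
\leavevmode
\begin{enumerate}
\item[(i)] If $\beta>0$ and $\beta\ne1$, then $W_\beta$ is hard. Moreover, for $n=32d^4+2d^2$ there are sites $z_i$ and polynomials $g_i$, with coefficients that are real affine functions of $X$, such that $W_\beta(z;g)=\per X$.
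\item[(ii)] If $0<\tau<1$, then $W_\tau^*$ is hard, even when each $g_i$ is required to be constant or divisible by $s$.
\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
Let $E=[d]\times[d]$ be the set of cells of $X$. We use four matrices indexed by $E$. Put $S=\diag(s_e)$ and $Y=\diag(X_e)$. Let $A_{ef}$ be $1$ if $e$ and $f$ lie in the same row, and $0$ otherwise. Let $L$ be the identity minus the permutation matrix which shifts every column of cells cyclically. We claim that
\begin{equation}\label{eq:per}
 \Bigl[\prod_{e\in E}s_e\Bigr]\det(SYA+LS)=\sum_{T\subseteq E}\det(YA)_T\,\det L_{E\setminus T}=\per X .
\end{equation}
In the term of the determinant indexed by a permutation $\pi$, let $T$ be the set of rows in which the summand $SYA$ is chosen. The resulting monomial is $\prod_{e\in T}s_e\prod_{e\notin T}s_{\pi(e)}$. It is squarefree exactly when $\pi$ preserves $T$, which gives the first equality. Next, $\det(YA)_T$ equals $\prod_{e\in T}X_e$ if $T$ has at most one cell in each row, and vanishes otherwise. Similarly, $\det L_{E\setminus T}$ equals $1$ if $T$ meets every column, and vanishes otherwise. Only graphs of permutations contribute, and \eqref{eq:per} follows.

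Let $E'=\{e':e\in E\}$ be a copy of $E$, and put $r=2d^2$. Place sites indexed by $E\cup E'$ at the points $1,\dots,r$. Add the $N=8r^2$ sites of Lemma~\ref{lem:schur}, which we call auxiliary. Put $(\sigma,\sigma')=(\sqrt\beta,\sqrt\beta)$ in case (i), and $(\sigma,\sigma')=(\tau,1)$ in case (ii). We apply Lemma~\ref{lem:cauchy} with the parameter $\sigma$ on $E$ and $\sigma'$ at all other sites, and we choose
\[
 g_e=\frac1\sigma,\qquad g_{e'}=s^2+\frac{X_e}{\sigma'}\,s,\qquad
 g_i=c_is^2+\frac s{\sigma'}\quad(i\text{ auxiliary}).
\]

Multiply \eqref{eq:cauchy} by the polynomials $g$ at the sites outside $E$, and extract the coefficient of $s^2$ at those sites. In the term indexed by $T$, this sets their variables equal to zero in $\det\CC_T$. It produces a factor $X_e$ for each $e'\in T$ and a factor $c_i$ for each auxiliary $i\notin T$. Summing over the auxiliary part of $T$ puts the $c_i$ on the diagonal. Taking the Schur complement of $C$, we obtain
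\begin{equation}\label{eq:K}
 \det C\sum_{T\subseteq E}\ \sum_{T'\subseteq E'}\det K_{T\cup T'}\prod_{e\in T}\sigma s_e\prod_{e'\in T'}X_e ,
\end{equation}
where
\[
 K_{uv}=\CC_{uv}+\Sigma(z_u+\theta_u^+s_u,\ z_v+\theta_v^-s_v)\qquad(u,v\in E\cup E')
\]
and $s_{e'}=0$ for $e'\in E'$. Each entry of $K$ matters only modulo the squares $s_e^2$.

Since $\sigma\ne1$, both $\theta_e^+$ and $\theta_e^-$ are nonzero. Hence there is an explicit array $J$, independent of $X$, such that if $\Sigma$ has jet $J$ then
\[
 K\equiv\begin{pmatrix}LS&-S\\ A&0\end{pmatrix}
\]
modulo these squares, with blocks indexed by $E$ and $E'$. The inner sum in \eqref{eq:K} is then the principal minor of $\left(\begin{smallmatrix}LS&-S\\ YA&I\end{smallmatrix}\right)$ on $T\cup E'$. So \eqref{eq:K} becomes
\begin{equation}\label{eq:final}
 \det C\sum_{T\subseteq E}\det(SYA+LS)_T\prod_{e\in T}\sigma s_e .
\end{equation}

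In case (i), only $T=E$ contributes to the coefficient of $\prod_es_e^2$, and \eqref{eq:per} gives $W_\beta=\det C\cdot\per X$. Take the $c_i$ from Lemma~\ref{lem:schur}(ii) and divide one $g_e$ by $\det C$. This proves the exact identity.

For an explicit reduction, take the $c_i$ from Lemma~\ref{lem:schur}(i) instead. Then $W_\beta/\det C\to\per X$ as $\eps\to0$. Both $\det C$ and $\Delta(z)^6W_\beta$ are polynomials in $\eps$ of polynomially bounded degree, so the limit is found by interpolation.

In case (ii), let $E$ be one class and let all other sites form the second. The exponents of $W_\tau^*$ agree with $\sigma_i\sigma_j$ except within $E$. Thus \eqref{eq:final} must be multiplied by $\prod_{e<f}\omega_{ef}^{1-\tau^2}$, a series in the $s_e$ with constant term $1$. Carry out the construction with $(uX,uL)$ in place of $(X,L)$. The term $T$ of \eqref{eq:final} acquires the factor $u^{|T|}$. Hence $\lim_{\eps\to0}W_\tau^*/\det C$ is a polynomial in $u$ of degree at most $d^2$, and its coefficient of $u^{d^2}$ comes from $T=E$. That term already has degree $2d^2$ in the $s_e$, so the coefficient is $\per X$. Interpolation in $u$ completes the proof.
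\end{demo}

\section{Hankel and $q$-Hankel hyperpfaffians}\label{sec:hankel}

We apply Theorem~\ref{th:master} by choosing a moment functional for which each site can hold at most one integration variable.

\subsection{Proof of Theorem~\ref{th:hankel}}

Given $z$ and $g$, define
\[
 \LL=\sum_{i=1}^n\LL_i,\qquad \LL_i(f)=[s^2]\ g_i(s)\,\rho_i(s)^{-\beta}f(z_i+s).
\]
Its moments are linear in the coefficients of the $g_i$. Expand $\LL^{\otimes n}$ in \eqref{eq:H}. Since $\beta\ge6$, the polynomial $(s-s')^\beta$ lies in the ideal $(s^3,s'^3)$. Every term which uses some $\LL_i$ twice therefore vanishes. The other $n!$ terms are equal by symmetry, and \eqref{eq:split} gives
\[
 \HH_n^{(\beta)}[\mu]=\Delta(z)^\beta\,W_\beta(z;g).
\]
Both assertions now follow from Theorem~\ref{th:master}(i), after one $g_i$ is divided by $\Delta(z)^\beta$.\hfill\qedsymbol

\medskip
The three classical values escape for two different reasons. For $\beta=2,4$ the repulsion is too weak to keep two variables off one site. For $\beta=1$ we have $\theta^-=0$ in Lemma~\ref{lem:cauchy}.

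\subsection{The $q$-analogue}

Fix $0<q<1$ and an even integer $l$. By \cite[Section~3]{IZ}, the $q$-Hankel hyperpfaffian
\begin{equation}\label{eq:qH}
 \Pf^{[l,1]}\Bigl(\prod_{j<k}(q^{i_j}-q^{i_k})\cdot\mu_{i_1+\dots+i_l-\binom l2}\Bigr)_{0\le i_1<\dots<i_l<ln}
\end{equation}
is an explicit nonzero multiple of
\begin{equation}\label{eq:qint}
 \frac1{n!}\,\LL^{\otimes n}\Bigl(\prod_{i<j}\ \prod_{|k|<l}(x_j-q^kx_i)^{l-|k|}\Bigr).
\end{equation}
The integrand is symmetric. The formula is stated there for Jackson integrals. It holds for every $\LL$, since any finite list of moments comes from a signed weight on finitely many powers of $q$.

\begin{theorem}\label{th:q}
For each fixed $0<q<1$ and each even $l\ge4$, the family \eqref{eq:qH} is hard.
\end{theorem}

\begin{demo}{Proof}
Divide the sites into two classes. Put $q_i=1$ on the first and $q_i=q$ on the second. For polynomials $h_i$ of degree at most one, take
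\[
 \LL(f)=\sum_i\,[s]\ h_i(s)\,f\bigl(q_i(1+\delta(z_i+s))\bigr).
\]
As $(s-s')^l\in(s^2,s'^2)$, each site again holds exactly one variable. Then \eqref{eq:qint} is a polynomial in $\delta$. Put $e_{ij}=l$ within a class and $e_{ij}=l-1$ between the classes. The coefficient of $\delta^{\sum_{i<j}e_{ij}}$ is a known nonzero multiple of
\[
 [s_1\cdots s_n]\ \prod_ih_i(s_i)\prod_{i<j}(z_i+s_i-z_j-s_j)^{e_{ij}}.
\]
Absorbing one-variable factors into the $h_i$, we may replace the last product by $\prod\omega_{ij}^{e_{ij}}$. Modulo squares we have $\omega_{ij}^e\equiv1+e\,s_is_j/(z_i-z_j)^2$, so rescaling all the $s_i$ by $l^{-1/2}$ divides the exponents by $l$. We can thus compute $W_\tau^*$, with $\tau=(l-1)/l$, whenever all the $g_i$ are divisible by $s$.

It remains to imitate a site $z_e$ with constant $g_e$. Put
\[
 \Theta(x)=\prod_{j\ne e}\Bigl(\frac{x-z_j-s_j}{x-z_j}\Bigr)^{\beta_{ej}},\qquad \varphi=\Theta'/\Theta .
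\]
Then $\prod_j\omega_{ej}^{\beta_{ej}}=\Theta(z_e+s_e)/\Theta(z_e)$, and its coefficient of $s_e^2$ is $\frac12(\varphi^2+\varphi')(z_e)$. Replace the site by two sites $z_e$ and $z_e+\eta$ of the same class, carrying the polynomials $s+s^2/\eta$ and $s-s^2/\eta$. Extracting the coefficients at these two sites gives
\[
 \frac1{\eta^2}+\Bigl(\varphi(z_e)+\frac1\eta\Bigr)\Bigl(\varphi(z_e+\eta)-\frac1\eta\Bigr)
 =(\varphi^2+\varphi')(z_e)+O(\eta).
\]
Do this at every site with constant $g_e$, using separate parameters $\eta_e$. The result is a rational function whose only possible poles near the origin lie on the hyperplanes $\eta_e=0$, and the last formula excludes those. So we may take all the $\eta_e$ equal and find the limit by one interpolation. Theorem~\ref{th:master}(ii) now applies.
\end{demo}

\section{Jack polynomials}\label{sec:jack}

This section proves the hardness assertions of Theorem~\ref{th:jack}. For general $\beta$ there is no moment functional to work with. Its role is taken by a weight with $n$ branch cuts, each of which can hold at most one variable.

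\subsection{Definitions and duality}

Put $\gamma=\beta/2$, $P_\lambda=P_\lambda^{(1/\gamma)}$ and $[u]_\lambda=\prod_i(u-(i-1)\gamma)_{\lambda_i}$. We use the following standard facts \cite[Chapter~VI, Section~10]{Mac}. The Cauchy identities are
\begin{equation}\label{eq:jackcauchy}
 \prod_{i,j}(1-x_iy_j)^{-\gamma}=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y),\qquad
 \prod_{i,j}(1+x_iy_j)=\sum_\lambda P_\lambda(x)P_{\lambda'}^{(\gamma)}(y),
\end{equation}
where
\[
 b_\lambda=\prod_{(i,j)\in\lambda}\frac{\lambda_i-j+\gamma(\lambda_j'-i+1)}{\lambda_i-j+1+\gamma(\lambda_j'-i)} .
\]
In $n$ variables, the $P_\lambda$ are orthogonal for the Hermitian product $\langle\,,\rangle$ on the unit torus with weight $|\Delta|^{2\gamma}$. With the normalization $\langle1,1\rangle=1$, their norms are
\[
 \|P_\lambda\|^2=\frac{[n\gamma]_\lambda}{b_\lambda\,[(n-1)\gamma+1]_\lambda}.
\]
Finally, let $e_n=x_1\cdots x_n$. If $\kappa_1\le m$ and $\hat\kappa=(m-\kappa_n,\dots,m-\kappa_1)$, then
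\begin{equation}\label{eq:compl}
 P_{\hat\kappa}(x)=e_n^m\,P_\kappa(1/x).
\end{equation}

For a power series $w$ with $w(0)=1$, define $R_\lambda(w)=R_\lambda^{(\gamma)}(w)$ by
\[
 \prod_iw(x_i)=\sum_\lambda R_\lambda(w)\,P_\lambda(x).
\]
It is a polynomial of degree at most $|\lambda|$ in the coefficients of $x,\dots,x^{|\lambda|}$ in $w$.

\begin{lemma}\label{lem:dual}
For $\lambda$ ranging over any set of partitions, the three families $R_\lambda^{(\gamma)}$, $R_{\lambda'}^{(1/\gamma)}$ and $P_{\lambda'}^{(\gamma)}$ reduce to one another.
\end{lemma}

\begin{demo}{Proof}
For $w=\prod_j(1+y_jx)$, the identities \eqref{eq:jackcauchy} give
\[
 R_\lambda^{(\gamma)}(w)=P_{\lambda'}^{(\gamma)}(y)=b_\lambda\,R_{\lambda'}^{(1/\gamma)}\bigl(w(-x)^{-1/\gamma}\bigr).
\]
Every truncated series has such a factorization, so the two outer terms agree for all $w$. It remains to compute $R_\lambda^{(\gamma)}(w)$ from $P^{(\gamma)}_{\lambda'}$ without factoring $w$, and for this we follow \cite{BJ}.

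Put $K=|\lambda|$, truncate $w$ at degree $K$, and let $w_0=\prod_{j=1}^K(1+jx)$. Then
\[
 w_0+t(w-w_0)=\prod_{j=1}^K\bigl(1+y_j(t)x\bigr),
\]
where the power series $y_j(t)=j+O(t)$ are given explicitly by Lagrange inversion. The polynomial $R_\lambda(w_0+t(w-w_0))$ has degree at most $K$ in $t$. Modulo $t^{K+1}$ it equals $P_{\lambda'}^{(\gamma)}$ evaluated at the truncations of the $y_j(t)$. We find it by interpolation and set $t=1$.
\end{demo}

\subsection{An integral operator}

In this subsection $0<\gamma<1$. For $|z_1|,\dots,|z_n|>1$, put $w_z(x)=\prod_{j=1}^n(1-x/z_j)^{-\gamma}$. For a symmetric polynomial $f$ in $n$ variables, define
\begin{equation}\label{eq:T}
 (T_mf)(z)=\frac{\langle f\prod_iw_z(x_i),\,e_n^m\rangle}{\langle\prod_iw_z(x_i),\,e_n^m\rangle}.
\end{equation}
The denominator equals $b_{(m^n)}(z_1\cdots z_n)^{-m}$ and the numerator is a polynomial in the $1/z_j$. So the definition extends to all nonzero $z_j$. We write $M=m+1+(n-1)\gamma$.

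\begin{lemma}\label{lem:rays}
Suppose that $|z_j|>1$ and that the $z_j$ have distinct arguments. For all sufficiently large $m$, depending on $n$ and $\deg f$, we have $(T_mf)(z)=I_m(f)/I_m(1)$, where
\begin{equation}\label{eq:I}
 I_m(f)=\int_{(0,\infty)^n}f(z+s)\,\Omega^\beta\prod_{i=1}^n\rho_i(s_i)^\gamma\,t_i^{-\gamma}(1+t_i)^{-M}\,dt_i,\qquad s_i=z_it_i .
\end{equation}
The powers of $\Omega$ and $\rho_i$ are continued from their value $1$ at $t=0$.
\end{lemma}

\begin{demo}{Proof}
Up to a constant, the numerator of \eqref{eq:T} is
\[
 \int_{\Gamma^n}f(x)\prod_{i<j}\Bigl(2-\frac{x_i}{x_j}-\frac{x_j}{x_i}\Bigr)^\gamma\prod_iw_z(x_i)\,x_i^{-m-1}\,dx_i ,
\]
where $\Gamma$ is the unit circle and all branches are principal. The product over pairs is holomorphic wherever the $x_i$ have distinct arguments. The function $w_z$ is holomorphic off the $n$ disjoint rays $z_k[1,\infty)$.

Deform $\Gamma$ radially through star-shaped curves which avoid the rays. On such a curve two points have the same argument only if they coincide, and there the integrand vanishes. Stokes' theorem, applied to each region of fixed cyclic order, shows that the integral does not change.

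We deform $\Gamma$ into the $n$ wedges
\[
 x=z_k(1+t)\exp\Bigl(\pm\frac{\ii\eta t}{1+t}\Bigr),\qquad t\ge0,
\]
cut off by a large circle and joined along it, where $\eta>0$ is small. The tips may touch the points $z_k$ because $\gamma<1$. For large $m$ the circle can be sent to infinity. Then let $\eta\to0$, using dominated convergence. Each variable now runs along one of the two sides of one of the rays.

Suppose that $p$ variables lie on the $k$th ray, at positions $t_1<\dots<t_p$ and on sides $\varsigma_1,\dots,\varsigma_p\in\{\pm1\}$. Three kinds of factor depend on the sides. The orientation of the $j$th variable gives $\varsigma_j$. The factor $(1-x_j/z_k)^{-\gamma}$ has phase $e^{\ii\pi\gamma\varsigma_j}$. For $i<j$, the ratio $x_j/x_i$ has modulus greater than $1$ and a small argument of sign $\varsigma_j$, so the factor of this pair has phase $e^{-\ii\pi\gamma\varsigma_j}$. Summing over the sides gives
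\[
 \prod_{j=1}^p\ \sum_{\varsigma=\pm1}\varsigma\,e^{\ii\pi\gamma\varsigma(2-j)}=\prod_{j=1}^p2\ii\sin\bigl(\pi\gamma(2-j)\bigr),
\]
which vanishes for $p\ge2$.

There are $n$ variables and $n$ rays, so each ray holds exactly one variable. Put $x_i=z_i(1+t_i)$ and use \eqref{eq:split}. The integral becomes $I_m(f)$ times a constant independent of $f$, and the lemma follows.
\end{demo}

The rays have distinct directions and lie at positive distances from one another. Hence $\Omega^\beta\prod\rho_i^\gamma$ is smooth on $[0,\infty)^n$, and each of its derivatives has at most polynomial growth. As $m\to\infty$ the weight in \eqref{eq:I} concentrates at $t=0$, so $(T_mf)(z)\to f(z)$.

\begin{lemma}\label{lem:eigen}
If $\kappa$ has at most $n$ parts and $m\ge\kappa_1$, then
\begin{equation}\label{eq:eigen}
 T_mP_\kappa=P_\kappa\prod_{(i,j)\in\kappa}\frac{m-j+1+(i-1)\gamma}{m-j+i\gamma}.
\end{equation}
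\end{lemma}

\begin{demo}{Proof}
By \eqref{eq:compl}, the numerator of \eqref{eq:T} is $\langle\prod_iw_z(x_i),P_{\hat\kappa}\rangle=\|P_\kappa\|^2b_{\hat\kappa}P_{\hat\kappa}(1/z)$. Thus $P_\kappa$ is an eigenfunction of $T_m$ with eigenvalue $\|P_\kappa\|^2b_{\hat\kappa}/b_{(m^n)}$. Replacing $m$ by $m+1$ adds a column to $\hat\kappa$ and multiplies $b_{\hat\kappa}$ by
\[
 \prod_{i=1}^n\frac{m-\kappa_i+i\gamma}{m-\kappa_i+1+(i-1)\gamma}.
\]
So the eigenvalue equals the product in \eqref{eq:eigen} up to a factor independent of $m$. Both tend to $1$ as $m\to\infty$.
\end{demo}

We now recover the coefficients \eqref{eq:W} from $T_m$. Put
\begin{equation}\label{eq:rod}
 \pi_M(t)=M^{-2}\,t^\gamma(1+t)^M\frac{d^2}{dt^2}\Bigl(t^{2-\gamma}(1+t)^{2-M}\Bigr).
\end{equation}
This is a quadratic polynomial both in $t$ and in $1/M$. It tends to $t^2$ as $M\to\infty$, and $\pi_M(-1)\ne0$ for $M>2$. Given distinct nonzero sites $z_i$ and polynomials $g_i$, let $G$ be the polynomial of degree at most $3n$ with $G(0)=1$ and
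\[
 G(z_i+s)\,\rho_i(s)^\gamma\prod_{j\ne i}\Bigl(\frac{z_i+s}{z_j}-1\Bigr)^2\equiv g_i(s)\pmod{s^3}\qquad(i\in[n]).
\]
Set $p_m(x)=G(x)\prod_j\pi_M(x/z_j-1)$, which has degree at most $5n$.

\begin{lemma}\label{lem:limit}
For every symmetric polynomial $f$,
\begin{multline}\label{eq:limit}
 \lim_{m\to\infty}M^{4n}\,T_m\Bigl(f\prod_ip_m(x_i)\Bigr)(z)\\
 =\prod_i\bigl\{2(1-\gamma)(2-\gamma)z_i^2\bigr\}\cdot\coef\ f(z+s)\,\Omega^\beta\prod_ig_i(s_i).
\end{multline}
\end{lemma}

\begin{demo}{Proof}
By Lemma~\ref{lem:eigen}, the expression under the limit is rational in $M$. Its Laurent coefficients at infinity are rational functions of $z$, regular for distinct nonzero $z_i$. It therefore suffices to treat $z$ as in Lemma~\ref{lem:rays}.

Write the integrand of $I_m(f\prod_ip_m(x_i))$ as $F_m(t)\prod_i\pi_M(t_i)t_i^{-\gamma}(1+t_i)^{-M}$. The functions $F_m$ converge locally uniformly, with all their derivatives, and each derivative is bounded by a polynomial independent of $m$. By the choice of $G$, the limit $F_\infty$ is congruent to $f(z+s)\Omega^\beta\prod g_i(s_i)$ modulo the cubes $s_i^3$.

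Use \eqref{eq:rod} and integrate by parts twice in each variable. There are no boundary terms, since $\gamma<1$ and $m$ is large. We obtain
\begin{multline*}
 M^{-2n}\int\bigl(\partial_{t_1}^2\cdots\partial_{t_n}^2F_m\bigr)\prod_it_i^{2-\gamma}(1+t_i)^{2-M}\,dt_i\\
 =\bigl(\Gamma(3-\gamma)M^{\gamma-5}\bigr)^n\bigl(\partial_{t_1}^2\cdots\partial_{t_n}^2F_\infty(0)+o(1)\bigr).
\end{multline*}
Dividing by $I_m(1)\sim(\Gamma(1-\gamma)M^{\gamma-1})^n$ gives \eqref{eq:limit}.
\end{demo}

\begin{prop}\label{prop:access}
Let $0<\gamma<1$, and let $\nu$ be a partition with at most $n$ parts. The quantity
\[
 \coef\ P_\nu(z+s)\,\Omega^\beta\prod_ig_i(s_i)
\]
reduces to the polynomials $R_{\hat\nu}$, where $\hat\nu=(m-\nu_n,\dots,m-\nu_1)$ and $m$ is bounded by a polynomial in $n+\nu_1$.
\end{prop}

\begin{demo}{Proof}
By \eqref{eq:compl} and orthogonality,
\[
 T_m\Bigl(P_\nu\prod_ip_m(x_i)\Bigr)(z)
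 =\frac{\|P_\nu\|^2\,p_m(0)^n\,(z_1\cdots z_n)^m}{b_{(m^n)}}\ R_{\hat\nu}\Bigl(\frac{p_mw_z}{p_m(0)}\Bigr).
\]
Here $p_m(0)$ is a nonzero constant which does not depend on the $g_i$. Put $k=5n+\nu_1$. By Lemma~\ref{lem:eigen}, for $m\ge k$ the left-hand side multiplied by
\[
 M^{2n^2}\prod_{i=1}^n\prod_{j=1}^k(m-j+i\gamma)
\]
is a polynomial in $m$ of degree at most $2n^2+nk$. Interpolation in $m$ gives the limit \eqref{eq:limit}.
\end{demo}

\begin{corollary}\label{cor:rect}
If $\gamma>0$ and $\gamma\notin\{1/2,1,2\}$, then the families $R^{(\gamma)}_{(m^n)}$ and $P^{(\gamma)}_{(m^n)}$ are hard.
\end{corollary}

\begin{demo}{Proof}
By Lemma~\ref{lem:dual} it suffices to treat $R^{(\gamma)}_{(m^n)}$ with $\gamma<1$. Proposition~\ref{prop:access} with $\nu=\emptyset$ reduces $W_\beta$ to this family. Since $\beta=2\gamma\ne1$, Theorem~\ref{th:master}(i) applies.
\end{demo}

\subsection{Zonal polynomials}

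\begin{demo}{Proof of Theorem~\ref{th:jack}(ii)}
Let $\gamma=1/2$, so that $\beta=1$. Conjugation preserves the number of distinct parts of a partition. By Lemma~\ref{lem:dual} and Theorem~\ref{th:master}(ii), it therefore suffices to compute $W^*_{1/2}$ by using Proposition~\ref{prop:access} for rectangles $\nu$.

Let the two classes be $\{1,\dots,k\}$ and $\{k+1,\dots,n\}$. Put $x_i=z_i+s_i$ for $i\le k$ and $x_j=\delta(z_j+s_j)$ for $j>k$. Let $\Omega_\delta$ be $\Omega$ with $(z_j,s_j)$ replaced by $(\delta z_j,\delta s_j)$ for $j>k$, and put $\Lambda=\prod_{i\le k<j}(1-\delta z_j/z_i)$. Whenever $\delta\Lambda\ne0$, Proposition~\ref{prop:access} computes
\[
 V_h(\delta)=\coef\ \frac{P_{(h^k)}(x)}{(x_1\cdots x_k)^h}\ \Omega_\delta\prod_ig_i(s_i),
\]
because the denominator can be absorbed into the $g_i$. The product $\Lambda^4V_h$ is a polynomial in $\delta$ of degree at most $n^2+hk$. Interpolation thus gives the Taylor coefficients of $V_h$ at $\delta=0$.

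Let $T_h$ act in $k$ variables $y_1,\dots,y_k$. By \eqref{eq:jackcauchy} and \eqref{eq:T} we have, coefficientwise in $\delta$,
\[
 \frac{P_{(h^k)}(x)}{(x_1\cdots x_k)^h}=T_h\Bigl(\prod_{i\le k<j}(1-y_ix_j)^{-1/2}\Bigr)(1/x_1,\dots,1/x_k).
\]
Apply Lemma~\ref{lem:eigen} with $h\ge n^2$. The coefficients of $1,\delta,\dots,\delta^{n^2}$ in $V_h$ are rational functions of $h$ with common denominator $\prod_{i\le k}\prod_{j\le n^2}(h-j+i/2)$. As $h\to\infty$ they tend to the corresponding coefficients of
\[
 V_\infty(\delta)=\coef\ \prod_{i\le k<j}(1-x_j/x_i)^{-1/2}\ \Omega_\delta\prod_ig_i(s_i).
\]
We find these limits by interpolation in $h$.

The product $\Lambda^{9/2}V_\infty$ is a polynomial in $\delta$ of degree at most $4k(n-k)\le n^2$, so it is now known. Evaluate the rational function $\Lambda^{1/2}V_\infty$ at $\delta=1$. There $(1-x_j/x_i)/(1-z_j/z_i)$ equals $\omega_{ij}$ times invertible series in $s_i$ alone and in $s_j$ alone. The value obtained is therefore $W_{1/2}^*(z;\tilde g)$, where $\tilde g_i$ is $g_i$ times a known invertible series. Since the $g_i$ are arbitrary, so are the $\tilde g_i$.
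\end{demo}

\section{Applications to Jacobi ensembles}\label{sec:ens}

We now transfer these results to the ensemble \eqref{eq:jacobi}. Again $\gamma=\beta/2$ is any positive number.

\subsection{Polynomial insertions}

\begin{prop}\label{prop:kadell}
The family $R^{(\gamma)}_{(m^n)}$ reduces to the averages $\EE\prod_ip(x_i)$.
\end{prop}

\begin{demo}{Proof}
We may assume that $w$ is a polynomial of degree at most $K=mn$. Let $\EE'$ denote expectation in the ensemble with parameters $(a+j,b+m)$, where $j\ge0$ is an integer. By putting the factor $x^j(1-x)^m$ into $p$, we can compute $\EE'\prod_iw(tx_i)$. Kadell's integral \cite{Kad} states that
\[
 \EE'P_\kappa=P_\kappa(1^n)\frac{[A]_\kappa}{[B]_\kappa},\qquad
 A=a+j+(n-1)\gamma,\quad B=A+b+m+(n-1)\gamma .
\]
Interpolation in $t$ therefore gives
\[
 [t^{mn}]\ \EE'\prod_iw(tx_i)=\sum_{|\kappa|=mn,\ \ell(\kappa)\le n}R_\kappa(w)\,P_\kappa(1^n)\frac{[A]_\kappa}{[B]_\kappa}.
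\]
Multiplied by $[B]_{(K^n)}$, this is a polynomial in $A$ of degree at most $nK$. Interpolate in $j$ and set $A=-m$. Then $B=b+(n-1)\gamma$, so all the denominators are positive. Also $[-m]_\kappa=0$ whenever $\kappa_1>m$. Only $\kappa=(m^n)$ remains, and its coefficient $[-m]_{(m^n)}/[B]_{(m^n)}$ is nonzero.
\end{demo}

\begin{demo}{Proof of Theorems~\ref{th:three} and~\ref{th:jack}(i)}
The hardness assertions follow from Corollary~\ref{cor:rect} and Proposition~\ref{prop:kadell}.

For the easy cases put $v(x)=p(x)x^{a-1}(1-x)^{b-1}$. For $\beta=2$ the integral $\frac1{n!}\int|\Delta|^\beta\prod_iv(x_i)\,dx_i$ is the Hankel determinant of the moments of $v$. For $\beta=4$ it is the Pfaffian \eqref{eq:IZ} with $l=2$. For $\beta=1$ it is de Bruijn's Pfaffian \cite{Bru} with entries $\iint\sgn(y-x)x^iy^jv(x)v(y)\,dx\,dy$, bordered by the moments when $n$ is odd. In each case the entries are explicit rational polynomials of degree at most two in the coefficients of $p$, so the averages are easy. Proposition~\ref{prop:kadell} and Lemma~\ref{lem:dual} then show that rectangular Jack polynomials are easy for $\alpha\in\{1/2,1,2\}$.
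\end{demo}

\subsection{Gap probabilities}

The weights used so far may change sign. The next corollary shows that exact evaluation remains hard for actual probabilities.

\begin{corollary}
Let $\beta\ge6$ be even. Given $n$ and a finite union of intervals with rational endpoints, it is $\#$P-hard to compute the probability that this set contains no point of the ensemble \eqref{eq:jacobi}.
\end{corollary}

\begin{demo}{Proof}
Put $K=\beta(n-1)+1$ and $y_i=i/(K+1)$ for $i\in[K]$. For $0<u_i<1/(K+1)$, the probability that no point lies outside $\bigcup_i[y_i,y_i+u_i]$ is a polynomial in $u$ of polynomially bounded degree. By interpolation along lines through the centre of this box, we can evaluate the polynomial at any rational $u$. We can then extract its homogeneous part of degree $n$.

Up to the Selberg normalization, that part is $\HH_n^{(\beta)}$ evaluated at the moments of $\sum_iu_iy_i^{a-1}(1-y_i)^{b-1}\delta_{y_i}$. The $K$ moments which occur can be given arbitrary values by a choice of $u$. Now apply Theorem~\ref{th:hankel}.
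\end{demo}

\section{Open Problems}

Our theorems concern exact evaluation for arbitrary input. They do not exclude formulas for special weights, such as those of \cite{IZ}, and they do not address approximation. We mention three questions which the present arguments leave open.

First, can $\HH_n^{(\beta)}[\mu]$ be approximated within a factor $1+\eps$, in time polynomial in the input size and in $1/\eps$, for every positive finitely supported measure on the real line? Our reductions rely on cancellation and do not rule this out.

Second, what is the analogue of Theorem~\ref{th:jack} for Macdonald polynomials with fixed parameters $q$ and $t$? By analogy one expects the curves $t=q$, $t=q^2$ and $q=t^2$ to be exceptional for rectangular shapes.

Third, what is the least $n$ for which the $d\times d$ permanent is an affine specialization of $\HH^{(\beta)}_n$? Counting variables gives $\beta(n-1)+1\ge d^2$, and Theorem~\ref{th:hankel} gives $n=O(d^4)$.

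\end{document}
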